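\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tri}[1]{|\!|\!|{#1}|\!|\!|}
\newcommand{\vr}{\varepsilon}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title{Renorming Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parindent=0pt
\parskip=3pt

\begin{abstract}
Every real Banach lattice, separable or not, has a lattice norm arbitrarily close to the given one whose only surjective linear isometries are the operators $2P-\id$, with $P$ a band projection. No lattice norm has fewer isometries. In particular, the new norm has a trivial group of lattice isometries; Oikhberg and Tursi had obtained such norms on separable AM-spaces. The proof rests on the study of ``peak systems,'' a positive substitute for biorthogonal systems.
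\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A change of norm can destroy almost all the symmetries of a Banach space. Bellenot \cite{Be} proved that a separable real Banach space has an equivalent norm with no isometries other than $\pm\id$, and Jarosz \cite{Ja} extended this to all Banach spaces. (By an isometry we always mean a surjective linear one.) Other prescribed isometry groups are treated in \cite{GL}, \cite{FG} and \cite{FR}.

The lattice version of the problem was taken up by Oikhberg and Tursi. They showed in \cite[Theorem 1.1]{OT1} that a separable AM-space has a lattice norm, arbitrarily close to the original one, with no lattice isometry except the identity. When there is at most one atom, their norm is an AM-norm. In \cite{OT2} they realized certain other groups as lattice isometry groups of renormings of $C_0(\Omega)$, for $\Omega$ locally compact and Polish. Both papers rely on separability and on the atoms of the dual space.

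Here we deal with arbitrary Banach lattices, and we control all isometries, whether or not they preserve the order. Some isometries cannot be removed. Call a linear operator $\sigma$ on a Banach lattice a \emph{sign change} if $|\sigma x|=|x|$ for every $x$; equivalently, $\sigma=2P-\id$ for a band projection $P$. A sign change is an isometry of every lattice norm. We prove that this is the only obstruction.

\begin{theorem}\label{t:main}
Let $(X,\|\cdot\|)$ be a real Banach lattice, and let $c>1$. There is a lattice norm $\tri{\cdot}$ on $X$, with $\|\cdot\|\le\tri{\cdot}\le c\|\cdot\|$, such that every isometry of $(X,\tri{\cdot})$ is a sign change. In particular, $(X,\tri{\cdot})$ has no lattice isometry other than the identity.
\end{theorem}

Thus the norm in the Bellenot--Jarosz theorem can be taken to be a lattice norm exactly when $X$ has no non-trivial projection bands. In contrast with Theorem \ref{t:main}, the statement of \cite{OT1} about AM-norms is false without separability (Remark \ref{r:AM}).

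The argument has two parts. In Section \ref{s:peak} we use peak systems to attach a cardinal $\lambda$ to $X$, and show that fewer than $\lambda$ functionals suffice to test whether an isometry is a sign change (Proposition \ref{p:test}). In Section \ref{s:renorm} we construct a norm whose isometries fix, up to sign, fewer than $\lambda$ functionals given in advance (Theorem \ref{t:pin}). The idea of marking the unit ball at many separated places goes back to \cite{Be} and \cite{Ja}, and pairwise different polygons serve as labels in \cite{OT1}. The combinatorial input is a theorem of Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{VPH}.

Scalars are real. We write $\ball(Y)$ for the closed unit ball of $Y$, and $X_u$ for the (not necessarily closed) ideal generated by $u\in X_+$. For $F\subset X_+^*$, we denote by $N_F$ the closed ideal $\{x\in X: f(|x|)=0 \text{ for all } f\in F\}$. We use the following standard facts, for which see \cite{M-N}.

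\begin{enumerate}[(F1)]
\item If $g\in X_+^*$, then $g(|x|)=\max\{f(x):|f|\le g\}$ and $g(x^+)=\max\{f(x):0\le f\le g\}$.
\item If $Y$ is a sublattice of $X$, then every $\rho\in Y_+^*$ has a positive extension to $X$. If $\rho\le g|_Y$ with $g\in X_+^*$, the extension can be taken in $[0,g]$. If $Y$ is an ideal, the restriction map $X^*\to Y^*$ is a lattice homomorphism.
\item The annihilator $J^\perp$ of an ideal $J$ is a projection band in $X^*$. Let $M(J)$ be the complementary band; restriction to $J$ is injective on $M(J)$. The component of $g\in X_+^*$ in $M(J)$ agrees with $g$ on $J$ and vanishes on vectors disjoint from $J$.
\end{enumerate}

Let $\sigma_J$ be the sign change of $X^*$ equal to $\id$ on $M(J)$ and to $-\id$ on $J^\perp$. For $J=X_u$ we write $M(u)$ and $\sigma_u$. A functional is \emph{localized} if it lies in some $M(u)$. Note that $M(u)+M(u')\subset M(u+u')$. Taking components of norming functionals in (F3) gives one more fact.

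\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item If $(w_a)$ are disjoint positive unit vectors, there are disjoint positive norm one functionals $\phi_a\in M(w_a)$ with $\phi_a(w_a)=1$ and $\phi_a(w_b)=0$ for $b\ne a$.
\end{enumerate}

\section{Peak systems}\label{s:peak}

In this section $X$ is an infinite dimensional Banach lattice, so it contains an infinite disjoint sequence of positive unit vectors. We first define the cardinal $\lambda$. Subsections \ref{ss:tame} and \ref{ss:ideal} deal with the part of $X$ which fewer than $\lambda$ functionals may fail to separate. The test functionals are produced in Subsection \ref{ss:test}.

\subsection{Definition and basic properties}

\begin{definition}
A family $(x_i,g_i)_{i\in I}$ in $X_+\times X_+^*$ is a \emph{peak system} if $g_i(x_i)>\sup_{j\ne i}g_j(x_i)$ for every $i$. It is \emph{uniform, with gap} $\gamma\in(0,1]$, if $\|x_i\|,\|g_i\|\le1$ and $g_i(x_i)\ge g_j(x_i)+\gamma$ whenever $j\ne i$.

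Let $\lambda$ be the least cardinal such that $X$ has no peak system of cardinality $\lambda$. A set is \emph{small} if its cardinality is less than $\lambda$.
\end{definition}

The functionals of a peak system are distinct, so $\lambda$ exists. It is the same for all equivalent lattice norms. Subfamilies of peak systems are peak systems, hence every peak system is small. By (F4), disjoint families in $X_+$ are small, and $\lambda$ is uncountable. Two further observations will be useful.

\begin{enumerate}[(P1)]
\item A peak system splits into countably many parts, each of which is uniform after rescaling. Indeed, group the indices $i$ by the least $k\in\N$ for which $\|x_i\|,\|g_i\|\le k$ and $g_i(x_i)\ge 1/k+\sup_{j\ne i}g_j(x_i)$.
\item Given $w\in X$ and $\vr>0$, an infinite uniform system has a subsystem of the same cardinality on which $|g_i(w)-g_j(w)|\le\vr$. This is the pigeonhole principle.
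\end{enumerate}

\begin{lemma}\label{l:regular}
The cardinal $\lambda$ is regular. That is, the union of a small family of small sets is small.
\end{lemma}

\begin{proof}
Otherwise $\lambda$ is a limit cardinal, and it is the cardinality of a disjoint union $\bigcup_{a\in A}I_a$, with $A$ small and each $I_a$ small and infinite. For infinite $\kappa<\lambda$, apply (P1) to a peak system of cardinality $\kappa^+$. This shows that there are uniform systems of all cardinalities below $\lambda$.

Take a uniform system $(w_a,\phi_a)_{a\in A}$ with gap $\gamma$, and uniform systems $(x_i,g_i)_{i\in I_a}$ with gaps $\gamma_a$. Let $t=\gamma/4$. By (P2), we may assume that $|g_i(w_a)-g_j(w_a)|\le t\gamma_a/2$ for $i,j\in I_a$. For $i\in I_a$, put $y_i=w_a+tx_i$ and $G_i=\phi_a+tg_i$. Then $(G_i-G_j)(y_i)$ is at least $t^2\gamma_a/2$ for $j\in I_a\setminus\{i\}$, and at least $\gamma-3t>0$ for $j\notin I_a$. So $(y_i,G_i)$ is a peak system of cardinality $\lambda$, which is impossible.
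\end{proof}

\begin{lemma}\label{l:interval}
For every $\phi\in X_+^*$, the interval $[0,\phi]$ has a small weak$^*$ dense subset $D_\phi$ consisting of localized functionals.
\end{lemma}

\begin{proof}
Let $L$ be the completion of $X/N_{\{\phi\}}$ in the norm $\phi(|\cdot|)$, and let $q:X\to L$ be the canonical map. Then $L$ is an AL-space, and $q(X_+)$ is dense in $L_+$. By the theorems of Kakutani and Maharam (see \cite[Chapter 5]{La}), $L$ is lattice isometric to an $\ell_1$-sum of spaces $L_1(\{-1,1\}^{A_j})$. Each cube carries its uniform product probability measure, and $A_j=\emptyset$ is allowed.

Let $\mathcal E\subset L_+$ consist of the functions $1+r_a$ on the $j$-th cube, where $r_a$ ($a\in A_j$) are the coordinate functions, together with the constant $2$ on each cube with $A_j=\emptyset$. For distinct $e,e'\in\mathcal E$ we have $0\le e\le2$, $\int e^2\ge2$ and $\int ee'\le1$. Choose $x_e\in X_+$ with $\|qx_e-e\|_1<1/8$, and let $g_e(x)=\int e\cdot qx$. Then $g_e(x_e)\ge7/4$ and $g_{e'}(x_e)\le5/4$. So $(x_e,g_e)$ is a peak system, and $\mathcal E$ is small.

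Consequently, there is a small $E\subset X$ with $q(E)$ dense in $L$. On $[0,\phi]$ the weak$^*$ topology is that of pointwise convergence on $E$, so it has a small base. Finally, every non-empty basic set contains a localized functional, because $f\in[0,\phi]$ agrees at $x_1,\dots,x_k$ with its component in $M(|x_1|+\dots+|x_k|)$.
\end{proof}

The next lemma is proved by a recursion familiar from the study of discrete subspaces in general topology (compare \cite{Ju}).

\begin{lemma}\label{l:control}
For every $z\in X_+$ there are small sets $E_z\subset X_+$ and $F_z\subset X_+^*$ such that:
\begin{enumerate}
\item $\|x\|\ge\|z\|$ for all $x\in z+N_{F_z}$.
\item If $g\in X_+^*$ and $g(y)\le\|y\|$ for all $y\in E_z$, then $g(x)\le\|x\|$ for all positive $x\in z+N_{F_z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a positive $\phi\in\ball(X^*)$ with $\phi(z)=\|z\|$. Then (1) holds whenever $\phi\in F_z$. Suppose the lemma fails. For $\alpha<\lambda$, recursively choose $g_\alpha$ and $x_\alpha$ witnessing the failure of (2) for the small sets $\{z\}\cup\{x_\beta:\beta<\alpha\}$ and $\{\phi\}\cup\{g_\beta:\beta<\alpha\}$. Then $g_\alpha(x_\alpha)>\|x_\alpha\|$, while $g_\beta(x_\alpha)\le\|x_\alpha\|$ for $\beta>\alpha$. For $\beta<\alpha$ we have $g_\beta(x_\alpha)=g_\beta(z)\le\|z\|\le\|x_\alpha\|$. This is a peak system of cardinality $\lambda$, a contradiction.
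\end{proof}

\subsection{Tame vectors}\label{ss:tame}

Call $u\in X_+\setminus\{0\}$ \emph{tame} if $N_F\cap X_u=\{0\}$ for some small $F\subset X_+^*$.

\begin{lemma}\label{l:F0}
There is a small $F_0\subset X_+^*$ such that $N_{F_0}$ contains no tame vector.
\end{lemma}

\begin{proof}
Take a maximal disjoint family $(u_j)$ of tame vectors; it is small. Choose small sets $F^j$ with $N_{F^j}\cap X_{u_j}=\{0\}$, and let $F_0=\bigcup_jF^j$. If $0\le u\in N_{F_0}$, then $u\wedge u_j=0$ for all $j$. By maximality, $u$ is not tame.
\end{proof}

A non-trivial lattice isometry produces two disjoint copies of an ideal. These allow us to turn a biorthogonal system into a peak system.

\begin{lemma}\label{l:twins}
If a closed ideal $N\subset X$ has a lattice isometry $S\ne\id$, then $N$ contains a tame vector.
\end{lemma}

\begin{proof}
A positive band preserving operator $S$ on a Banach lattice satisfies $S\le\|S\|\id$ \cite[Section 3.1]{M-N}. In our case this would give $S^{-1}=\id+V$ with $V\ge0$, hence $S^{-k}\ge kV$ for all $k$, and so $V=0$. Therefore $S$ is not band preserving, and there are disjoint $x,y\in N_+$ with $Sx\wedge y\ne0$. Put $u=S^{-1}(Sx\wedge y)$. Since $u\le x$ and $Su\le y$, the vectors $u$ and $Su$ are disjoint. We show that $u$ is tame.

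Give $X_u$ the norm of $X$, and take a maximal biorthogonal system $(e_i,f_i)_{i\in I}$ in $X_u\times X_u^*$. Rescale it so that $|e_i|\le u$ and $|f_i|(u)=1$. We still have $f_i(e_i)>0$, and $f_j(e_i)=0$ for $j\ne i$. The formula
$$
g_i(a+Sb)=f_i^+(a)+f_i^-(b)\qquad(a,b\in X_u)
$$
defines a bounded positive functional on the ideal $X_u\oplus SX_u$. Extend it positively to $X$. The vectors $x_i=(u+e_i)+S(u-e_i)$ are positive, and $g_j(x_i)=1+f_j(e_i)$. So $(x_i,g_i)$ is a peak system, and $I$ is small.

Let $E$ be the closed span of $(e_i)$ in $X_u$. By maximality and the Hahn--Banach theorem, $\bigcap_i\ker f_i\subset E$. As $E$ has a small dense subset, a small set of functionals separates its points. Together with the $f_i$, these separate the points of $X_u$. Extending them to $X$ and taking moduli, we obtain a small $F$ with $N_F\cap X_u=\{0\}$.
\end{proof}

\subsection{Isometries preserving an ideal}\label{ss:ideal}

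To apply Lemma \ref{l:twins} to general isometries, we need a result of Banach--Stone type.

\begin{lemma}\label{l:modulus}
Let a Banach lattice $W$ be the direct sum of a closed sublattice $Z$ and a closed ideal $N$, and suppose that
\begin{equation}\label{eq:restriction}
\|g\|=\|g|_Z\|\quad\text{for all } g\in W_+^*.
\end{equation}
If $T$ is an isometry of $W$ with $TZ=Z$ and $TN=N$, then there is a lattice isometry $S$ of $N$ such that $|Tx|=S|x|$ for all $x\in N$.
\end{lemma}

\begin{proof}
The projection $Q:W\to Z$ along $N$ is positive: if $z+n\ge0$, then $z^-\le|n|$, so $z^-\in Z\cap N=\{0\}$. We also note that if $\tau$ is an extreme point of the unit ball of a Banach lattice, then
\begin{equation}\label{eq:maximal}
|\tau|\le\rho \text{ and } \|\rho\|\le1\quad\text{imply}\quad\rho=|\tau|,
\end{equation}
because $|\tau\pm(\rho-|\tau|)|\le\rho$.

For $\rho\in Z_+^*$, let $H(\rho)=\{g|_N: g\in W_+^*,\ g|_Z=\rho\}$. These sets have two properties.
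\begin{enumerate}[(a)]
\item If $0\le h'\le h\in H(\rho)$, then $h'\in H(\rho)$. Indeed, write $h=g|_N$ as in the definition, extend $h'$ to $g'\in[0,g]$ by (F2), and add $(\rho-g'|_Z)\circ Q$.
\item If $\rho_1\wedge\rho_2=0$, then every element of $H(\rho_1)$ is disjoint from every element of $H(\rho_2)$. Indeed, if $g_k\ge0$ extends $\rho_k$, then $g_1\wedge g_2$ vanishes on $Z$, so it is $0$ by \eqref{eq:restriction}.
\end{enumerate}

For an extreme point $\tau$ of $\ball(Z^*)$, let $K(\tau)=\{g|_N: g\in\ball(W^*),\ g|_Z=\tau\}$. We claim that
\begin{equation}\label{eq:K}
K(\tau)=\{h\in N^*: h^+\in H(\tau^+),\ h^-\in H(\tau^-)\}.
\end{equation}
If $g\in\ball(W^*)$ extends $\tau$, then $|g|$ extends $|\tau|$ by \eqref{eq:maximal}, so $g^\pm$ extends $\tau^\pm$. Conversely, if $g_\pm\ge0$ extends $\tau^\pm$, then $\|g_+-g_-\|\le\|g_++g_-\|=\|\tau\|$ by \eqref{eq:restriction}. This proves \eqref{eq:K}.

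Next, for $h\in K(\tau)$, the set of $k\in N^*$ with $k,h-k\in K(\tau)$ is the interval $[-h^-,h^+]$. It contains this interval by (a) and \eqref{eq:K}. Conversely, if $h=k+k'$ with $k,k'\in K(\tau)$, then (b) gives $h^\pm=k^\pm+(k')^\pm$. Substituting $k=(h+l)/2$, we obtain
\begin{equation}\label{eq:interval}
[-|h|,|h|]=\{l\in N^*:(h+l)/2,\ (h-l)/2\in K(\tau)\}.
\end{equation}
The functional $\tau'=\tau\circ T|_Z$ is also extreme, and $A=(T|_N)^*$ maps $K(\tau)$ onto $K(\tau')$. By \eqref{eq:interval}, $A$ maps $[-|h|,|h|]$ onto $[-|Ah|,|Ah|]$. Now (F1) yields
\begin{equation}\label{eq:moduli}
|h|(|Tx|)=|Ah|(|x|)\qquad(h\in K(\tau),\ x\in N).
\end{equation}

We check that the positive elements of the sets $K(\tau)$ separate the points of $N$. Given $0\ne y\in N$, choose an extreme point $g_0$ of $\ball(W^*)$ with $g_0(y)\ne0$. Then $g=|g_0|$ is extreme too, being the image of $g_0$ under a sign change of $W^*$. Let $\tau=g|_Z$, and suppose that $\tau=(\tau_1+\tau_2)/2$ with $\tau_k\in\ball(Z^*)$. Put $\rho=(|\tau_1|+|\tau_2|)/2\ge\tau$. By \eqref{eq:restriction}, $g+(\rho-\tau)\circ Q$ lies in $\ball(W^*)$, so $\rho=\tau$ by \eqref{eq:maximal}. Hence $\tau_1,\tau_2\ge0$. By (F2), $2g=g_1+g_2$, where $g_k\ge0$ extends $\tau_k$. Since $\|g_k\|\le1$, we get $g_1=g_2$, and so $\tau_1=\tau_2$. Thus $\tau$ is extreme. By (a), both $g_0^+|_N$ and $g_0^-|_N$ lie in $H(\tau)\subset K(\tau)$, and one of them is non-zero at $y$.

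It now follows from \eqref{eq:moduli} that $|Tx|=\big|T|x|\big|$ on $N$, and that $x\mapsto|Tx|$ is additive on $N_+$. Let $S$ be the linear extension of this map, so that $S|x|=|Tx|$. The equality $|Tx^+-Tx^-|=|Tx^++Tx^-|$ means that $Tx^+$ and $Tx^-$ are disjoint. Hence $|Sx|=S|x|=|Tx|$, and $S$ is a norm preserving lattice homomorphism. It is onto, since $S(N_+)=\{|Tx|:x\in N\}=N_+$.
\end{proof}

The following is the usual uniqueness argument for isometric reflections.

\begin{lemma}\label{l:reflection}
If $T$ is an isometry of $X$ and $N$ is a closed ideal with $TN=N$, then $T^*M(N)=M(N)$.
\end{lemma}

\begin{proof}
The isometries $\sigma_N$ and $\sigma'=T^*\sigma_N(T^*)^{-1}$ both act as $-\id$ on $N^\perp$ and as $\id$ on $X^*/N^\perp$. Hence $V=\sigma_N\sigma'-\id$ satisfies $V^2=0$. As $(\sigma_N\sigma')^k=\id+kV$ is an isometry for all $k$, we have $V=0$. So $T^*$ commutes with $\sigma_N$.
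\end{proof}

\subsection{Test functionals}\label{ss:test}

\begin{proposition}\label{p:test}
There is a small set $F_*\subset X_+^*$ of localized functionals with the following property. If $T$ is an isometry for some equivalent lattice norm on $X$, and $|T^*f|\le f$ for all $f\in F_*$, then $|Tx|\le|x|$ for all $x\in X$.
\end{proposition}

\begin{proof}
Take $F_0$ from Lemma \ref{l:F0}, and let $F_*=\bigcup_{\phi\in F_0}D_\phi$. Let $T$ be as in the statement. In this proof $\|\cdot\|$ denotes the lattice norm preserved by $T$, and Lemma \ref{l:control} is applied to this norm.

There are small sets $Z_0\subset X$ and $F\subset X_+^*$, with $F\supset F_0$, such that:
\begin{itemize}
\item $Z_0$ is a vector space over $\mathbb Q$, closed under $|\cdot|$, $T$ and $T^{-1}$;
\item $E_z\subset Z_0$ and $F_z\subset F$ for every positive $z\in Z_0$;
\item if $f\in F$, then $D_f\subset F$, $|T^*f|\in F$ and $|(T^{-1})^*f|\in F$.
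\end{itemize}
To obtain them, start with $\{0\}$ and $F_0$, add the required elements, and repeat countably many times. The sets stay small, because $\lambda$ is regular and uncountable.

Let $Z=\overline{Z_0}$ and $N=N_F$. Then $Z$ is a closed sublattice with $TZ=Z$. If $x\in N$ and $f\in F$, then $|f(Tx)|\le|T^*f|(|x|)=0$. Since $D_f\subset F$, the whole interval $[0,f]$ annihilates $Tx$, so $f(|Tx|)=0$ by (F1). The same holds for $T^{-1}$, hence $TN=N$.

For $z\in Z_0$ and $n\in N$ we have $|z+n|\in|z|+N\subset|z|+N_{F_{|z|}}$. By Lemma \ref{l:control}(1), $\|z+n\|\ge\|z\|$. It follows that $W=Z+N$ is a closed sublattice, and that the sum is direct. If $g\in W_+^*$ and $\|g|_Z\|\le1$, then Lemma \ref{l:control}(2), applied to a positive extension of $g$, gives $g(|z+n|)\le\|z+n\|$. So $\|g\|\le1$, and \eqref{eq:restriction} holds.

Lemma \ref{l:modulus} now provides a lattice isometry $S$ of $N$ with $|Tx|=S|x|$ on $N$. As $N\subset N_{F_0}$ has no tame vectors, Lemma \ref{l:twins} shows that $S=\id$. Thus $|Tx|=|x|$ for $x\in N$.

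Let $\mathcal C=M(N)_+\cup\bigcup_{\phi\in F_0}[0,\phi]$. We claim that $|T^*f|\le f$ for all $f\in\mathcal C$. On the intervals $[0,\phi]$ this follows from the hypothesis, since the condition $-f\le T^*f\le f$ is weak$^*$ closed. If $f\in M(N)_+$, then the functionals $f\pm T^*f$ lie in $M(N)$ by Lemma \ref{l:reflection}, and they are positive on $N$. Their negative parts therefore lie in $M(N)\cap N^\perp=\{0\}$, which proves the claim.

If $f\in\mathcal C$, then $[0,f]\subset\mathcal C$, so $|h|\le f$ implies $|T^*h|\le h^++h^-\le f$. By (F1), $f(|Tx|)\le f(|x|)$ for all $x\in X$ and $f\in\mathcal C$. By (F1) again, $\mathcal C$ annihilates $v=(|Tx|-|x|)^+$. In particular, $v\in N_{F_0}$. Moreover, $N\cap X_v$ is annihilated by both $M(N)$ and $N^\perp$, so it is $\{0\}$. If $v$ were non-zero, it would be a tame vector in $N_{F_0}$. Hence $v=0$.
\end{proof}

\section{Renormings of Banach lattices}\label{s:renorm}

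\begin{theorem}\label{t:pin}
Let $X$ be an infinite dimensional Banach lattice, let $F\subset X_+^*$ be a small set of localized functionals, and let $c>1$. There is a lattice norm with $\|\cdot\|\le\tri{\cdot}\le c\|\cdot\|$ such that $|T^*f|=f$ for every $f\in F$ and every isometry $T$ of $(X,\tri{\cdot})$.
\end{theorem}

We begin with the general form of the norm, which also makes sense in finite dimensions. Fix $\delta\in(0,1/10)$ with $1+5\delta\le c$. Suppose $\psi_1,\psi_2\in X_+^*$ are disjoint and of norm $\delta$, and $\V\subset X_+^*$ consists of functionals of norm at most $1+3\delta$. With $\overline\V$ denoting the weak$^*$ closure, and $\sup\emptyset=0$, put
\begin{equation}\label{eq:norm}
\begin{split}
p(x)&=\max\Big\{\|x\|,\ \sup_{h\in\overline\V\setminus\V}h(|x|)\Big\},\\
r(x)&=\big(p(x)^2+\psi_1(|x|)^2+\psi_2(|x|)^2\big)^{1/2},\\
\tri{x}&=\max\Big\{r(x),\ \sup_{v\in\V}v(|x|)\Big\}.
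\end{split}
\end{equation}
These are lattice norms, and $\|\cdot\|\le\tri{\cdot}\le(1+5\delta)\|\cdot\|$. Distances in $X^*$ will always refer to the original norm.

Let $\ball^*$ be the dual unit ball of $\tri{\cdot}$. Call $f\in\ball^*$ a \emph{facet} if the convex cone $C(f)=\{x:f(x)=\tri{x}\}$ spans $X$. The adjoint of an isometry of $\tri{\cdot}$ maps facets to facets.

\begin{lemma}\label{l:facets}
(1) If $f$ is a facet, then $|f|\in\V$.

(2) If $v\in\V$, and $v(x)>\max\{r(x),\sup_{v'\in\V\setminus\{v\}}v'(x)\}$ for some $x\in X_+$, then $v$ is a facet.
\end{lemma}

\begin{proof}
(1) If $f$ is the midpoint of two elements of $\ball^*$, both agree with $f$ on $C(f)$, hence everywhere. So $f$ is an extreme point. Let $\ball_r^*$ be the dual unit ball of $r$. By (F1), $\ball^*$ is the weak$^*$ closed convex hull of the weak$^*$ compact set
$$
\ball_r^*\cup\bigcup_{h\in\overline\V}[-h,h]=\ball_r^*\cup\bigcup_{v\in\V}[-v,v].
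$$
By Milman's theorem, $f$ belongs to this set. If $|f|\le v\in\V$, then $(v-|f|)(|x|)=0$ for $x\in C(f)$. Since $C(f)$ spans $X$, we get $|f|=v$.

It remains to exclude $f\in\ball_r^*$. In that case $r=f$ on $C(f)$, so $r$ is additive there. By the strict convexity of the Euclidean norm, the vectors $(p(x),\psi_1(|x|),\psi_2(|x|))$, $x\in C(f)$, lie on one ray. So there are constants $a_k\ge0$ with $\psi_k(|x|)=a_kf(x)$ on $C(f)$. They are non-zero, as $C(f)$ spans $X$. Any $z\in X$ equals $x-y$ with $x,y\in C(f)$, and then
$$
a_kf(z)=\psi_k(|x|)-\psi_k(|y|)\le\psi_k(|z|).
$$
Thus $a_k|f|\le\psi_k$ for $k=1,2$, and $f=0$ by disjointness. This is absurd, since $C(0)=\{0\}$.

(2) The cone $C(v)$ contains $x+y$ for all $y\in X_+$ of sufficiently small norm.
\end{proof}

We now choose $\psi_1,\psi_2$ and $\V$ for Theorem \ref{t:pin}. Take disjoint positive unit vectors $(w_n)_{n\ge-1}$, with functionals $\phi_n$ as in (F4), and let $\psi_1=\delta\phi_{-1}$, $\psi_2=\delta\phi_0$. We may assume that $F$ has at least two elements, and that all of them have norm one.

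\underline{The index set.} By \cite{VPH}, every set carries a rigid relation. So there is $R\subset F\times F$ such that the identity is the only map $\pi:F\to F$ with $(\pi f,\pi f')\in R$ for all $(f,f')\in R$. No pair $(f,f)$ lies in $R$, since otherwise a constant map would preserve $R$. Every element of $F$ occurs in some pair, since otherwise we could move that element alone.

The set $R$ is small, so it indexes a peak system. By (P1), we can partition $R$ into sets $R_1,R_2,\dots$ (possibly empty) and find $\gamma_n\in(0,1]$ such that:
\begin{itemize}
\item $\|f-f'\|\ge\gamma_n$ for $(f,f')\in R_n$;
\item there is an infinite uniform system with gap $\gamma_n$ and cardinality at least $|R_n|$.
\end{itemize}
(For finite $R_n$, use the system $(w_k,\phi_k)$.) Define decreasing sequences by
$$
\vr_1=\delta,\qquad t_n=\frac{\vr_n\gamma_n}{10},\qquad \eta_n=\frac{t_n^2}{100},\qquad \vr_{n+1}=\frac{\eta_n\gamma_n}{100}.
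$$
In a uniform system, replacing each $g_i$ by its component in $M(x_i)$ preserves the gap. Using (P2) as well, we obtain uniform systems $(x_i,g_i)_{i\in R_n}$ with gap $\gamma_n$, such that each $g_i$ is localized and $|g_i(w_n)-g_j(w_n)|\le t_n\gamma_n/2$ for $i,j\in R_n$.

\underline{The sites.} For $i\in R_n$, put
$$
z_i=w_n+t_nx_i,\qquad G_i=(1+\delta)\phi_n+\vr_ng_i,
$$
and let $U_i\subset X^*$ be the closed ball with center $G_i$ and radius $t_n^2/2$. Its elements have norm at most $1+3\delta$. Note that $1\le\|z_i\|\le1+t_n<1.01$. Let $v\in U_i$ and $v'\in U_j$, with $j\ne i$. Then:
\begin{itemize}
\item $v(z_i)\ge1+\delta-t_n^2\ge\|z_i\|+3.5\,t_n^2$, because $\delta\ge10t_n$;
\item if $j\in R_n$, then $(G_i-G_j)(z_i)\ge\vr_nt_n\gamma_n/2=5t_n^2$, so $v(z_i)\ge v'(z_i)+3.5\,t_n^2$;
\item if $j\in R_m$ with $m\ne n$, then $v'(z_i)\le(1+\delta)t_n+1.01(\vr_m+t_m^2)<1\le\|z_i\|$.
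\end{itemize}

Write $i=(f,f')$. The functionals $f,f'$ are distinct, positive and of norm one, hence linearly independent. Choose a positive localized $v_{i0}$ outside their span, with $\|v_{i0}-G_i\|\le t_n^2/4$; if $G_i$ itself does not qualify, add to it a small positive multiple of a suitable $\phi_k$. Choose $u_i\in X_+$ with $v_{i0},f,f'\in M(u_i)$ and $\|u_i\|\le t_n^2/10$, and put $y_i=z_i+u_i$. Then $v_{i0},f,f'\in M(y_i)$, $1\le\|y_i\|<3/2$, and $\psi_k(y_i)\le t_n$ for $k=1,2$. The estimates above give
\begin{equation}\label{eq:gap}
v(y_i)\ge3t_n^2+\max\Big\{\|y_i\|,\ \sup_{j\ne i}\,\sup_{v'\in U_j}v'(y_i)\Big\}\qquad(v\in U_i).
\end{equation}

\underline{The labels.} Fix an injection $\theta:\N\times[0,1]^2\to(3,4)$. For $i=(f,f')\in R_n$, the numbers $a_i=f(y_i)/v_{i0}(y_i)$ and $a_i'=f'(y_i)/v_{i0}(y_i)$ lie in $[0,1]$ by \eqref{eq:gap}. Put
$$
\theta_i=\theta(n,a_i,a_i'),\qquad d_i=f-a_iv_{i0},\qquad d_i'=f'-a_i'v_{i0},
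$$
$$
v_{i1}=v_{i0}+\eta_nd_i,\qquad v_{i2}=v_{i0}+\eta_nd_i',\qquad v_{i3}=v_{i0}+\eta_n(2d_i+\theta_id_i').
$$
Let $\V_i=\{v_{i0},\dots,v_{i3}\}$. These four functionals are positive, since $6\eta_n<1$. They lie in $U_i$, since $\|d_i\|,\|d_i'\|\le3$ and $18\eta_n\le t_n^2/4$. They belong to $M(y_i)$, take the same value at $y_i$, and are the vertices of a convex quadrilateral.

Define $\tri{\cdot}$ by \eqref{eq:norm}, with $\V=\bigcup_{i\in R}\V_i$. The next three lemmas allow us to recognize the sets $\V_i$.

\begin{lemma}\label{l:labels}
If a linear bijection $L$ of $X^*$ maps $\V_i$ onto $\V_j$, then $\theta_i=\theta_j$, and $Lv_{ik}=v_{jk}$ for $k=0,\dots,3$.
\end{lemma}

\begin{proof}
The span of $\V_i$ is three-dimensional. So, up to a scalar, the only linear relation in $\V_i$ is
$$
(\theta_i+1)v_{i0}-2v_{i1}-\theta_iv_{i2}+v_{i3}=0.
$$
The map $L$ carries it to a multiple of the relation in $\V_j$. Now compare the absolute values of the coefficients, which are $1<2<\theta_i<\theta_i+1$ and $1<2<\theta_j<\theta_j+1$.
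\end{proof}

\begin{lemma}\label{l:scales}
If a linear bijection $L$ of $X^*$ maps $\ball^*$ onto itself and $L\V_i\subset\V$, then $L\V_i=\V_j$ for some $j\in R$.
\end{lemma}

\begin{proof}
Let $i=(f,f')\in R_n$. We have $\big|1-a_i\|v_{i0}\|\big|\le\|d_i\|$, and similarly for $a_i'$. Hence
$$
\gamma_n\le\|f-f'\|\le\|d_i\|+\|d_i'\|+|a_i-a_i'|\,\|v_{i0}\|\le2\|d_i\|+2\|d_i'\|.
$$
So $\eta_n\gamma_n/4\le\diam\V_i\le t_n^2$. As $L$ distorts distances by a factor of at most $2$, the set $\U=L\V_i$ satisfies
$$
\eta_n\gamma_n/8\le\diam\U\le2t_n^2.
$$
Put $\V^m=\bigcup_{j\in R_m}\V_j$. Evaluation at $w_m$ shows that points of $\V^m$ are at distance more than $1/2$ from points of $\V^l$ when $l\ne m$. So $\U$ lies in a single $\V^m$. If $m>n$, then $\diam\V^m\le3\vr_m\le3\vr_{n+1}<\eta_n\gamma_n/8$, which is impossible. Thus $m\le n$.

Pick $j\in R_m$ such that $\U$ meets $\V_j$. By \eqref{eq:gap}, the distance from $\V_j$ to any point of $\V\setminus\V_j$ is at least $3t_m^2/\|y_j\|>2t_n^2$. Hence $\U\subset\V_j$, and both sets have four elements.
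\end{proof}

For $y\in X$, let $\partial(y)=\{h\in\ball^*:h(y)=\tri{y}\}$.

\begin{lemma}\label{l:face}
For every $i\in R$ we have $\partial(y_i)=\conv\V_i$, and each element of $\V_i$ is a facet.
\end{lemma}

\begin{proof}
Let $i\in R_n$. Since $\V_i$ is finite, $\overline\V\setminus\V$ lies in the weak$^*$ closure of $\V\setminus\V_i$. So \eqref{eq:gap} gives $1\le p(y_i)\le v_{i0}(y_i)-3t_n^2$, and
$$
r(y_i)\le\big(p(y_i)^2+2t_n^2\big)^{1/2}\le p(y_i)+t_n^2\le v_{i0}(y_i)-2t_n^2.
$$
Consequently, for $x$ near $y_i$, each $v_{ik}(|x|)$ exceeds both $r(x)$ and $\sup_{v\in\V\setminus\V_i}v(|x|)$. In particular, $\tri{x}=\max_kv_{ik}(|x|)$ for such $x$, and $\conv\V_i\subset\partial(y_i)$.

Conversely, let $h\in\partial(y_i)$ and $z\in X$. For sufficiently small $s>0$,
$$
s\,h(z)\le\tri{y_i+sz}-\tri{y_i}=\max_kv_{ik}\big(|y_i+sz|-y_i\big).
$$
Hence $h(z)\le\max_kv_{ik}(|z|)$, so $|h|\le\sum_kv_{ik}$ and $h\in M(y_i)$. If $z\in X_{y_i}$, then $y_i+sz\ge0$ for small $s$, and we get $h(z)\le\max_kv_{ik}(z)$. By the Hahn--Banach theorem, $h$ agrees on $X_{y_i}$ with an element of $\conv\V_i$. By (F3), $h$ equals that element.

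By (F3) again, the restrictions of the $v_{ik}$ to $X_{y_i}$ are the vertices of a convex quadrilateral. So for each $k$ there is $z\in X_{y_i}$ with $v_{ik}(z)>v_{il}(z)$ for all $l\ne k$. Lemma \ref{l:facets}(2), applied at $y_i+sz$ with small $s>0$, shows that $v_{ik}$ is a facet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pin}]
Let $T$ be an isometry of $(X,\tri{\cdot})$, and let $i=(f,f')\in R_n$. Put $y=T^{-1}y_i$ and $h_k=T^*v_{ik}$. By Lemma \ref{l:face}, $\partial(y)=T^*\partial(y_i)$ is a quadrilateral whose vertices $h_0,\dots,h_3$ are facets. By Lemma \ref{l:facets}, $|h_k|\in\V$.

We first show that one sign change makes all four $h_k$ positive. The map $\sigma_{|y|}$ preserves $\ball^*$, as well as the value of each functional at $y$. Hence it permutes the vertices of $\partial(y)$. Lemma \ref{l:labels}, applied to $(T^*)^{-1}\sigma_{|y|}T^*$, shows that it fixes each of them. That is, $h_k\in M(|y|)$. Further, $h_k(y)=\tri{y}\ge|h_k|(|y|)$ forces $h_k^+(y^-)=h_k^-(y^+)=0$. So for all $k,l$, the functional $h_k^+\wedge h_l^-\in M(|y|)$ vanishes at $|y|$, and is therefore $0$. Let $\sigma$ be the sign change of $X^*$ equal to $-\id$ on the band generated by $\sum_lh_l^-$, and to $\id$ on the complementary band. Then $\sigma h_k=|h_k|$ for all $k$.

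By Lemmas \ref{l:scales} and \ref{l:labels}, applied to $L=\sigma T^*$, there is $j=(g,g')\in R$ with $\theta_j=\theta_i$ and $Lv_{ik}=v_{jk}$ for all $k$. As $\theta$ is injective, $j\in R_n$, $a_j=a_i$ and $a_j'=a_i'$. Since
$$
f=a_iv_{i0}+\eta_n^{-1}(v_{i1}-v_{i0}),\qquad f'=a_i'v_{i0}+\eta_n^{-1}(v_{i2}-v_{i0}),
$$
we get $Lf=g$ and $Lf'=g'$. Therefore $(|T^*f|,|T^*f'|)=(g,g')\in R$.

Every element of $F$ occurs in some pair. So $f\mapsto|T^*f|$ maps $F$ to $F$ and preserves $R$. By rigidity, this map is the identity.
\end{proof}

We can now prove the main result. Its finite dimensional case is essentially known (see \cite{GL}); we include a short argument which gives the constant $c$.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $X$ is infinite dimensional, apply Theorem \ref{t:pin} to the set $F_*$ of Proposition \ref{p:test}. Every isometry $T$ of the resulting norm satisfies $|Tx|\le|x|$ for all $x$. So does $T^{-1}$, hence $|Tx|=|x|$.

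If $X$ is finite dimensional, then $X=\R^d$ with the coordinate order, and we may assume that $d\ge2$. Let $\psi_1,\psi_2$ be positive multiples, of norm $\delta$, of two different coordinate functionals. We use \eqref{eq:norm} with a finite set $\V$, so that $r\le(1+\delta^2)\|\cdot\|$. Choose a unit vector $y$ and a functional $G$, both with strictly positive coordinates, such that $G(y)\ge1+\delta$ and $\|G\|\le1+2\delta$. Choose $h_1,\dots,h_d$ spanning the annihilator of $y$, with $\sum_kkh_k=0$. They are the vertices of a simplex having $0$ in its relative interior. Let $\V=\{v_0,\dots,v_d\}$, where
$$
v_0=(1+s)G,\qquad v_k=G+\eta h_k\quad(1\le k\le d).
$$
Here we first take $\eta>0$ small, and then $s\in(0,1/2)$ small. In particular, the $v_k$ are positive and have norm at most $1+3\delta$.

Each $v_k$ with $k\ge1$ exceeds $r$, $G$ and the other $v_l$ ($l\ge1$) at some positive vector near $y$. For small $s$, it exceeds $v_0$ there too. Also, $v_0$ exceeds $r$ and all the other $v_k$ at $y$. By Lemma \ref{l:facets}, the $v_k$ are facets, and $|T^*v_k|\in\V$ for every isometry $T$ of $\tri{\cdot}$.

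The diameter of $T^*\V$ is at most $2\diam\V$. This tends to $0$ with $\eta$ and $s$, while the coordinates of the $v_k$ stay bounded away from $0$. So, if $\eta$ and $s$ are small enough (independently of $T$), all the $T^*v_k$ have the same pattern of signs. Thus $\sigma T^*$ permutes $\V$ for some sign change $\sigma$. The functionals $v_1,\dots,v_d$ form a basis, and up to a scalar the only linear relation in $\V$ is
$$
\sum_{k=1}^dkv_k-\frac{d(d+1)}{2(1+s)}\,v_0=0.
$$
Its coefficients have distinct absolute values. As in Lemma \ref{l:labels}, $\sigma T^*$ fixes every $v_k$. Hence $T^*=\sigma$, and $T$ is a sign change.

Finally, in any dimension, a positive sign change $T$ satisfies $Tx=|Tx|=x$ for $x\ge0$, so it is the identity.
\end{proof}

\begin{remark}\label{r:AM}
Separability cannot be dropped from the part of \cite[Theorem 1.1]{OT1} concerning AM-norms. The AM-space $\ell_\infty/c_0$ has no atoms, yet every equivalent AM-norm $\tri{\cdot}$ on it has non-trivial lattice isometries.

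To see this, let $m(A)=\tri{\chi_A}$ for infinite $A\subset\N$. This function is monotone with respect to inclusion modulo finite sets. Choose infinite sets $A_1\supset A_2\supset\dots$ with
$$
m(A_{n+1})<1/n+\inf\{m(B):B\subset A_n\text{ infinite}\},
$$
and an infinite set $A$ with every $A\setminus A_n$ finite. For infinite $B\subset A$ and all $n$, we have $m(B)\le m(A)\le m(A_{n+1})<m(B)+1/n$. So $m(B)=m(A)$. An AM-norm of a disjoint sum is the maximum of the norms of the summands. Therefore
$$
\tri{x}=\max\big\{m(A)\|x\chi_A\|,\ \tri{x\chi_{\N\setminus A}}\big\}
$$
for finitely valued $x$, and by density for all $x$. Hence any permutation of $A$ which exchanges two disjoint infinite subsets induces a lattice isometry different from the identity.
\end{remark}

\end{document}
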